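\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{nothing}[theorem]{}

\newcommand{\qed}{\nobreak\hfill$\square$}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\qed\bigskip}

\renewcommand{\le}{\leqslant}
\newcommand{\Btilde}{\tilde{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\cdotH}{\cdot_H}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A short proof of the ghost ring theorem for the left-free double
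Burnside ring\footnote{{\bf MR Subject Classification:} 19A22, 20C20.
{\bf Keywords:} double Burnside ring, left-free biset, ghost ring,
mark homomorphism}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
\noindent
Boltje and Danz embedded the left-free double Burnside ring of a finite group,
with finite index, into a ghost ring whose product is a weighted composition of
group homomorphisms. We give a short, self-contained proof of their theorem,
over the integers and for all the systems of subgroups that they allow.
Multiplicativity is checked one coefficient at a time, after reducing to the
case where the second factor is transitive. Then either both sides vanish, or
the tensor product is the first factor with its right action pulled back along
a homomorphism. No fixed-point formula for general tensor products is needed
as input, and no structure constants are computed.
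\end{abstract}


\section*{Introduction}

A finite $G$-set is determined by its {\em marks}, the numbers of points fixed
by the subgroups of $G$. Marks are multiplicative on direct products, and so
they embed the Burnside ring $B(G)$ into a product of copies of $\ZZ$, its
{\em ghost ring}. In the double Burnside ring $B(G,G)$ the direct product is
replaced by the tensor product of bisets, on which marks are no longer
multiplicative. For left-free bisets, Boltje and Danz found the right
substitute in \cite{BD1}. Here the marks are indexed by homomorphisms
$\alpha\colon V\to G$ defined on subgroups $V$. If the mark at $\alpha$ is
divided by $|C_G(\alpha(V))|$, the tensor product turns into a weighted
composition of homomorphisms. Their main theorem, \cite[Theorem~4.7]{BD1},
says that the resulting mark homomorphism is multiplicative, is injective with
finite cokernel, and respects opposites of bifree bisets. It applies to
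$(G,H)$-bisets with stabilizers in any suitably closed system of subgroups.

\medskip
The aim of this note is a simpler proof of that theorem, which appears below
as Theorem~\ref{thm main}. The idea is as follows. Let $X$ and $Y$ be
left-free bisets for $(G,H)$ and $(H,K)$. The mark of $X\times_HY$ at
$\gamma\colon W\to G$ involves only the action of $W\le K$ on $Y$, and it is
additive in $Y$. The same holds for the corresponding coefficient of the ghost
product. We may therefore take $Y$ to be a transitive $(H,W)$-biset. If $Y$
has several $H$-orbits then $W$ stabilizes none of them, and both numbers are
zero. If $Y$ has one $H$-orbit then $X\times_HY$ is just $X$, with $W$ acting
through a homomorphism $W\to H$, and the assertion can be read off from the
definitions.

\medskip
We know of two earlier routes to the theorem. In \cite{BD1}, multiplicativity
comes from Theorem~2.3 of that paper, which decomposes the fixed-point set of
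an arbitrary product $X\times_HY$ into tensor products over centralizers,
indexed by orbits of factorizations of $\gamma$. That the ghost product is
integral is a second step, \cite[Lemma~4.5]{BD1}, in which products of orbit
sums are computed from transversals for normalizers. The sequel \cite{BD2}
treats all bisets, with group orders inverted. It embeds the double Burnside
algebra into a monoid algebra twisted by a $2$-cocycle, and carries the product
over to marks by M\"obius inversion. To obtain the present theorem in that way,
one has to identify the transported product in the left-free case, rescale it,
and prove integrality separately. Our proof uses neither the decomposition nor
the transversals, and it needs no auxiliary algebra or inversion formula. The
only non-empty fixed-point set of a tensor product that it examines is a
fixed-point set of $X$ itself. Integrality follows by collecting conjugate
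terms in the definition of the product (Lemma~\ref{lem product}).

\medskip
The ingredients have precedents. Restricting to a subgroup $W$ and discarding
what is induced from proper subgroups of $W$ is the Brauer morphism of a Mackey
functor, cf.~Th\'evenaz \cite{T}. The same quotient underlies Schwede's
description of rational global functors by conjugacy classes of epimorphisms,
cf.~\cite[Theorem~4.5.35]{S} and \cite[Section~2]{W}. A familiar instance is
the ring homomorphism from the bifree double Burnside ring of $G$ onto
$\ZZ\Out(G)$, cf.~\cite[Section~2]{BP}. In the bifree case,
Lemma~\ref{lem product} amounts to the matrix description of the ghost product
in \cite[Theorem~5.5(d)]{BD1}, which is deduced there from the main theorem.
Our contribution is to observe that this point of view proves the main theorem
directly. The short arguments for the cokernel (triangularity of the table of
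marks) and for opposite bisets are those of \cite{BD1}. One further line shows
that the order of the cokernel divides a power of $|H|$, and not only of
$|G\times H|$.

\medskip
Section~\ref{sec bisets} fixes the notation for bisets.
Section~\ref{sec ghost} contains the definitions of Boltje and Danz, the
theorem and its proof. In Section~\ref{sec fixed}, on which the theorem does
not depend, we recover their decomposition of fixed-point sets from the same
two cases. The proofs use only elementary facts about group actions.


\section{Left-free bisets and graphs of homomorphisms}\label{sec bisets}

All groups and bisets in this note are finite. The letters $G$, $H$, $K$ stand
for groups, $R$ for a commutative ring with identity, and $c_g$ for the
conjugation map $u\mapsto gug^{-1}$. A general reference for bisets is
\cite[Chapter~2]{B}.

\begin{nothing}\label{noth bisets}
{\sl Bisets.}\quad
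We view a $(G,H)$-biset $X$ as a $G\times H$-set by $(g,h)x=gxh^{-1}$, and call
it {\em left-free} if $G$ acts freely. Its {\em opposite} $X^\circ$ is the
$(H,G)$-biset obtained by interchanging the two factors of $G\times H$. The
Grothendieck group $B(G,H)$ of $(G,H)$-bisets is free on the classes
$[(G\times H)/L]$, with $L$ running through the subgroups of $G\times H$ up to
conjugacy.

If $Y$ is an $(H,K)$-biset, the {\em tensor product} $X\times_HY$ is the
quotient of $X\times Y$ by the relations $(xh,y)\sim(x,hy)$, $h\in H$. We write
$x\times_Hy$ for the class of $(x,y)$. This quotient is a $(G,K)$-biset, and it
is left-free if $X$ and $Y$ are. The two constructions induce a bilinear map
$-\cdotH-\colon B(G,H)\times B(H,K)\to B(G,K)$ and a linear map
$-^\circ\colon B(G,H)\to B(H,G)$.
\end{nothing}

\begin{nothing}\label{noth graphs}
{\sl Graphs.}\quad
Let $E_{G,H}$ be the set of all homomorphisms $\alpha\colon V\to G$ with
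$V\le H$. In \cite{BD1} such a homomorphism is recorded as the triple
$(\alpha(V),\alpha,V)$. It is determined by its {\em graph}
$L_\alpha:=\{(\alpha(v),v)\mid v\in V\}$. The graphs are the subgroups of
$G\times H$ that meet $G\times1$ trivially, so a biset is left-free precisely
when all its stabilizers are graphs. The set of $L_\alpha$-fixed points of $X$
is
\begin{equation*}
  X^\alpha:=\{x\in X\mid xv=\alpha(v)x\text{ for all }v\in V\}\,.
\end{equation*}
Conjugation of graphs corresponds to the action
${}^{(g,h)}\alpha=c_g\alpha c_h^{-1}$ of $G\times H$ on $E_{G,H}$. The
stabilizer of $\alpha$ in $G$ is $C_G(\alpha):=C_G(\alpha(V))$. Hence the
{\em conjugacy class} $[\alpha]:=\{c_g\alpha\mid g\in G\}$ has
$[G:C_G(\alpha)]$ elements.
\end{nothing}

From now on we work under the following hypothesis, which is that of
\cite[Section~4]{BD1}.

\begin{hypothesis}\label{hyp S}
Let $\calD$ be a class of groups. For $G,H\in\calD$, let $\calS_{G,H}$ be a set
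of graphs in $G\times H$. We require, for all $G,H,K\in\calD$:

\smallskip
(i) conjugates of members of $\calS_{G,H}$ lie in $\calS_{G,H}$;

(ii) subgroups of members of $\calS_{G,H}$ lie in $\calS_{G,H}$;

(iii) if $L\in\calS_{G,H}$ and $M\in\calS_{H,K}$ then $\calS_{G,K}$ contains
\begin{equation*}
  L*M:=\{(g,k)\mid (g,h)\in L\text{ and }(h,k)\in M\text{ for some }h\in H\}\,;
\end{equation*}

(iv) the graph of $\id_G$ lies in $\calS_{G,G}$.
\end{hypothesis}

\begin{nothing}\label{noth BS}
{\sl Bisets with stabilizers in $\calS$.}\quad
For $G,H\in\calD$, let $B^\calS(G,H)\subseteq B(G,H)$ be spanned by the bisets
whose stabilizers lie in $\calS_{G,H}$, and put
$E^\calS_{G,H}:=\{\alpha\in E_{G,H}\mid L_\alpha\in\calS_{G,H}\}$. If $x\in X$
and $y\in Y$ have stabilizers $L$ and $M$ then, by the definition of the tensor
product, $x\times_Hy$ has stabilizer $L*M$. Thus
$B^\calS(G,H)\cdotH B^\calS(H,K)\subseteq B^\calS(G,K)$ by (iii), and
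$B^\calS(G,G)$ is a ring with identity $[G]$ by (iv). Taking all graphs gives
the left-free double Burnside ring, and taking the graphs of injective
homomorphisms gives the bifree one.
\end{nothing}


\section{The ghost group and the mark homomorphism}\label{sec ghost}

In this section $G$, $H$ and $K$ belong to $\calD$. The constructions in
\ref{def ghost}, \ref{noth product} and \ref{noth opposite} are those of
\cite[4.2, 4.4, 4.6]{BD1}. We identify a function $a$ on $E_{G,H}$ with the
formal sum $\sum_\alpha a(\alpha)\,\alpha$.

\begin{definition}\label{def ghost}
The {\em ghost group} $\Btilde^\calS(G,H)$ consists of the
$G\times H$-invariant functions $E_{G,H}\to\ZZ$ that vanish outside
$E^\calS_{G,H}$. For any left-free $(G,H)$-biset $X$, set
\begin{equation*}
  \rho(X)(\alpha):=\frac{|X^\alpha|}{|C_G(\alpha)|}\qquad(\alpha\in E_{G,H})\,.
\end{equation*}
This formula makes no reference to $\calD$ or $\calS$. The function $\rho(X)$
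is $G\times H$-invariant, and its values are integers because $C_G(\alpha)$
acts freely on $X^\alpha$. If the stabilizers of $X$ lie in $\calS_{G,H}$ then
it vanishes outside $E^\calS_{G,H}$, by \ref{hyp S}(ii). So
$[X]\mapsto\rho(X)$ defines an additive map, the {\em mark homomorphism}
\begin{equation*}
  \rho_{G,H}\colon B^\calS(G,H)\to\Btilde^\calS(G,H)\,.
\end{equation*}
A prefix $R$ indicates extension of scalars to $R$. Thus $R\Btilde^\calS(G,H)$
consists of the invariant $R$-valued functions that vanish outside
$E^\calS_{G,H}$.
\end{definition}

\begin{nothing}\label{noth product}
{\sl The ghost product.}\quad
For $\alpha\in E_{G,H}$ with domain $V$ and $\beta\in E_{H,K}$ with domain $W$,
put
\begin{equation*}
  \alpha\cdotH\beta:=
  \begin{cases}
    \dfrac{|C_H(\beta)|}{|H|}\,\alpha\beta & \text{if }V=\beta(W),\\[2mm]
    0 & \text{otherwise,}
  \end{cases}
\end{equation*}
and extend this bilinearly to formal sums with rational coefficients. Observe
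that the weight is $1/|[\beta]|$.

Given homomorphisms $\gamma\colon W\to G$ and $\beta\colon W\to H$, there is at
most one homomorphism $\alpha\colon\beta(W)\to G$ with $\alpha\beta=\gamma$. It
exists if and only if $\ker\beta\le\ker\gamma$, and we then denote it by
$\gamma/\beta$. It has the same image as $\gamma$. If
$\ker\beta\not\le\ker\gamma$, we agree that $a(\gamma/\beta)=0$ for every
function $a$, and that $X^{\gamma/\beta}=\emptyset$ for every biset $X$.
\end{nothing}

\begin{lemma}\label{lem product}
Let $a\in\Btilde^\calS(G,H)$ and $b\in\Btilde^\calS(H,K)$. For $W\le K$ and
$\gamma\in\Hom(W,G)$,
\begin{equation}\label{eqn product}
  (a\cdotH b)(\gamma)=\sum_{[\beta]}a(\gamma/\beta)\,b(\beta)\,,
\end{equation}
where $[\beta]$ runs through the conjugacy classes in $\Hom(W,H)$. Moreover,
$a\cdotH b\in\Btilde^\calS(G,K)$.
\end{lemma}

\begin{proof}
By definition, $(a\cdotH b)(\gamma)$ is the sum of
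$a(\gamma/\beta)\,b(\beta)/|[\beta]|$ over all $\beta\in\Hom(W,H)$. The summand
is constant on each class, because $a$ and $b$ are invariant and
$\gamma/(c_h\beta)=(\gamma/\beta)c_h^{-1}$. This proves (\ref{eqn product}), so
$a\cdotH b$ has integer values. It is invariant since
${}^{(g,k)}(\alpha\cdotH\beta)=(c_g\alpha)\cdotH(\beta c_k^{-1})$. It vanishes
outside $E^\calS_{G,K}$ by \ref{hyp S}(iii), since
$L_{\alpha\beta}=L_\alpha*L_\beta$.
\end{proof}

\begin{nothing}\label{noth opposite}
{\sl Opposites.}\quad
Suppose that every $\alpha\in E^\calS_{G,H}$ is injective, that
$E^\calS_{H,G}$ consists of the inverses $\alpha^{-1}\colon\alpha(V)\to H$ of
these maps, and that $|G\times H|$ is a unit in $R$. For
$a\in R\Btilde^\calS(G,H)$, define $a^\circ\in R\Btilde^\calS(H,G)$
by\footnote{In the version of \cite{BD1} to which we refer, the display in 4.6
shows the reciprocal factor. This is a misprint: the proof of Theorem~4.7(d)
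there uses the factor given here. The $(1,H)$-biset $X=H$, for which
$\rho(X)=|H|$ and $\rho(X^\circ)=1$ at the trivial subgroup, shows which factor
is needed.}
\begin{equation*}
  a^\circ(\alpha^{-1}):=\frac{|C_G(\alpha)|}{|C_H(\alpha^{-1})|}\,a(\alpha)
  \qquad(\alpha\in E^\calS_{G,H})\,.
\end{equation*}
\end{nothing}

The next result is \cite[Theorem~4.7]{BD1}, with $|H|$ in place of
$|G\times H|$ in Part~(b).

\begin{theorem}\label{thm main}
Assume Hypothesis~\ref{hyp S}, and let $G,H,K\in\calD$.

\smallskip
{\rm (a)} All $a\in B^\calS(G,H)$ and $b\in B^\calS(H,K)$ satisfy
\begin{equation*}
  \rho_{G,K}(a\cdotH b)=\rho_{G,H}(a)\cdotH\rho_{H,K}(b)\,.
\end{equation*}

{\rm (b)} The homomorphism $\rho_{G,H}$ is injective, and its cokernel is
finite of order dividing a power of $|H|$. It induces an isomorphism
$RB^\calS(G,H)\to R\Btilde^\calS(G,H)$ whenever $|H|$ is a unit in $R$.

\smallskip
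{\rm (c)} The ghost product makes $\Btilde^\calS(G,G)$ a ring, and $\rho_{G,G}$
embeds $B^\calS(G,G)$ into it as a unitary subring of finite index. It induces
an $R$-algebra isomorphism $RB^\calS(G,G)\to R\Btilde^\calS(G,G)$ whenever
$|G|$ is a unit in $R$.

\smallskip
{\rm (d)} In the situation of \ref{noth opposite}, every $a\in RB^\calS(G,H)$
satisfies $\rho_{H,G}(a^\circ)=\rho_{G,H}(a)^\circ$.
\end{theorem}

\begin{proof}
(a) Fix $W\le K$ and $\gamma\in\Hom(W,G)$. By bilinearity and
Lemma~\ref{lem product}, it suffices to prove
\begin{equation}\label{eqn main}
  \rho(X\times_HY)(\gamma)=\sum_{[\beta]}\rho(X)(\gamma/\beta)\,\rho(Y)(\beta)
\end{equation}
for every left-free $(G,H)$-biset $X$ and every left-free $(H,K)$-biset $Y$.
Both sides depend only on $Y$ as an $(H,W)$-biset, and both are additive in
that biset. So we may assume that $Y$ is a transitive left-free $(H,W)$-biset.
Then $W$ permutes the $H$-orbits of $Y$ transitively.

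\smallskip
{\em Case 1: $Y$ has more than one $H$-orbit.} Then no orbit $Hy$ is
$W$-stable. But each of the equations $yw=\beta(w)y$ and
$x\times_Hyw=\gamma(w)x\times_Hy$ implies $yw\in Hy$. Hence all the sets
$Y^\beta$, $\beta\in\Hom(W,H)$, and $(X\times_HY)^\gamma$ are empty, and both
sides of (\ref{eqn main}) are zero.

\smallskip
{\em Case 2: $Y=Hy$ for some $y\in Y$.} Since $H$ acts freely, $yw=\delta(w)y$
defines a homomorphism $\delta\colon W\to H$, and $hy\in Y^\beta$ if and only
if $\beta=c_h\delta$. So $Y^\beta=\emptyset$ for $\beta\notin[\delta]$, and
$Y^\delta=C_H(\delta)y$. The right-hand side of (\ref{eqn main}) is therefore
$\rho(X)(\gamma/\delta)$.

On the left-hand side, $x\mapsto x\times_Hy$ is a bijection $X\to X\times_HY$.
It identifies $(X\times_HY)^\gamma$ with
\begin{equation*}
  \{x\in X\mid x\delta(w)=\gamma(w)x\text{ for all }w\in W\}=X^{\gamma/\delta}\,.
\end{equation*}
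This equality also holds if $\ker\delta\not\le\ker\gamma$: the first set is
then empty, since $G$ acts freely on $X$. As $\gamma/\delta$, when defined, has
the same image as $\gamma$, the left-hand side of (\ref{eqn main}) is
$\rho(X)(\gamma/\delta)$ as well.

\smallskip
(b) Let $\alpha_i\colon V_i\to G$, $1\le i\le n$, represent the
$G\times H$-orbits on $E^\calS_{G,H}$, with $|V_1|\le\dots\le|V_n|$. Let $L_i$
be the graph of $\alpha_i$, so that $|L_i|=|V_i|$, and let $N_i$ be its
normalizer in $G\times H$. The bisets $X_j:=(G\times H)/L_j$ give a basis of
$B^\calS(G,H)$, and evaluation at the $\alpha_i$ identifies
$\Btilde^\calS(G,H)$ with $\ZZ^n$. The matrix $(\rho(X_j)(\alpha_i))_{i,j}$ of
$\rho_{G,H}$ is triangular, because $L_i$ fixes a point of $X_j$ only if it is
conjugate to a subgroup of $L_j$. The projection $p\colon N_i\to H$ has kernel
$C_G(\alpha_i)\times1$, so the diagonal entries are
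\begin{equation*}
  d_i=\frac{[N_i:L_i]}{|C_G(\alpha_i)|}=[\,p(N_i):V_i\,]\,.
\end{equation*}
Hence the determinant $d_1\cdots d_n$ divides $|H|^n$, and all assertions in
(b) follow.

\smallskip
(c) By (a) and (b), $\rho_{G,G}$ induces a multiplicative bijection
$\QQ B^\calS(G,G)\to\QQ\Btilde^\calS(G,G)$. So the ghost product on the latter
is associative with identity $\rho(G)$. The subgroup $\Btilde^\calS(G,G)$
contains $\rho(G)$ and is closed under the product by Lemma~\ref{lem product},
so it is a ring. The remaining assertions follow from (a) and (b).

\smallskip
(d) By linearity we may take $a=[X]$. For $\alpha\in E^\calS_{G,H}$, the sets
$(X^\circ)^{\alpha^{-1}}$ and $X^\alpha$ coincide. So both $\rho(X^\circ)$ and
$\rho(X)^\circ$ take the value $|X^\alpha|/|C_H(\alpha^{-1})|$ at
$\alpha^{-1}$.
\end{proof}

\begin{remark}
(a) The condition on $R$ in Theorem~\ref{thm main}(b) is also necessary, unless
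$\calS_{G,H}$ is empty. Indeed, $L_1$ is the trivial group, and so $d_1=|H|$.

\smallskip
(b) The two cases explain the normalizing factors in \ref{def ghost} and
\ref{noth product}. For $\beta\in\Hom(W,H)$, let $H_\beta$ be the set $H$, with
$H$ acting by left multiplication and $W$ acting on the right through $\beta$.
The values of $\rho(Y)(\beta)$ found in Cases~1 and~2 show that, for any
left-free $(H,K)$-biset $Y$, this number counts the $(H,W)$-orbits of $Y$ that
are isomorphic to $H_\beta$. Conjugate homomorphisms describe the same orbits,
and the weight $1/|[\beta]|$ ensures that these are counted once.
\end{remark}


\section{Fixed points of tensor products}\label{sec fixed}

The two cases above also yield the decomposition \cite[Theorem~2.3]{BD1} from
which the original proof starts. We include it because Boltje and Danz use it
again, for Brauer constructions of $p$-permutation bimodules.

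\begin{proposition}
Let $X$ be a left-free $(G,H)$-biset, let $Y$ be a left-free $(H,K)$-biset, and
let $W\le K$ and $\gamma\in\Hom(W,G)$. Let $\beta$ run through representatives
of the conjugacy classes in $\Hom(W,H)$. Then
\begin{equation*}
  \coprod_\beta X^{\gamma/\beta}\times_{C_H(\beta)}Y^\beta\to(X\times_HY)^\gamma\,,
  \qquad x\times_{C_H(\beta)}y\mapsto x\times_Hy\,,
\end{equation*}
is an isomorphism of $(C_G(\gamma),C_K(W))$-bisets.
\end{proposition}

\begin{proof}
For $x\in X^{\gamma/\beta}$, $y\in Y^\beta$ and $w\in W$ we have
$x\times_Hyw=x\beta(w)\times_Hy=\gamma(w)x\times_Hy$. So the map is well
defined, and its formula shows that it is equivariant. As a map of sets it
depends only on the $(H,W)$-biset $Y$ and respects disjoint unions. We may thus
test bijectivity in the two cases of the proof of Theorem~\ref{thm main}(a). In
Case~1 both sides are empty. In Case~2, choose $y$ so that $\delta$ is one of
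the representatives. The left-hand side is then
$X^{\gamma/\delta}\times_{C_H(\delta)}C_H(\delta)y\cong X^{\gamma/\delta}$, and
the map is the bijection $x\mapsto x\times_Hy$ found there.
\end{proof}


\end{document}
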